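\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\renewcommand{\P}{\mathbb P}\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\fS}{\mathfrak S}\newcommand{\fA}{\mathfrak A}
\newcommand{\qi}{\mathbf i}\newcommand{\qj}{\mathbf j}\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\sn}{sn}\DeclareMathOperator{\tr}{tr}
\renewcommand{\H}{\operatorname{H}}
\newtheorem{thm}{Theorem}[section]
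\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}
\title{Extensions of maximal symplectic actions on K3 surfaces\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
Over an arbitrary field $k$, we classify the K3 surfaces $X$ with a finite group $G\le\Aut_k(X)$, of order invertible in $k$, whose symplectic part is a proper subgroup isomorphic to one of Mukai's $11$ groups. There are $54$ geometric types. Each has a smallest field of definition. We determine this field and all $k$-forms.
\end{abstract}

\section{Introduction}
A \emph{K3 surface} over a field $k$ is a smooth projective geometrically connected surface $X$ with trivial canonical bundle and $\H^1(X,\mathcal O_X)=0$. A finite group $G\le\Aut_k(X)$ acts on the line $\H^0(X,\Omega^2_X)$ by a character $\rho$, and this gives an exact sequence
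\[1\to G_s\to G\xrightarrow{\rho}\mu_m\to1 .\]
The kernel $G_s$ is the \emph{symplectic part}. Mukai \cite{Mu} showed that in characteristic $0$ it embeds into one of $11$ maximal groups. In this paper a \emph{pair over $k$} is a pair $(X,G)$ such that $G_s$ is isomorphic to one of these groups, $m>1$, and $|G|$ is invertible in $k$.

Brandhorst and Hashimoto \cite{BH} classified the pairs over $\C$. They found $42$ polarized surfaces $(X,l)$, labelled 54a to 81c, for which $\Aut(X,l)$ is an extension of $\mu_n$ by $G_s$ with $n\in\{2,4,6\}$. The group $G$ is the preimage of $\mu_m$ for a divisor $m>1$ of $n$, so there are $54$ complex pairs in all. We extend their theorem to every ground field. We say that $k$ \emph{contains} $\Q(\sqrt{d_1},\sqrt{d_2})$ if $d_1$ and $d_2$ are squares in $k$.

\begin{thm}\label{thm:main}
Let $k$ be any field. Every pair over $k$ belongs to one of the $54$ types of Table~\ref{tbl}. Fix a type with $|G|$ invertible in $k$, and let $K$ and $Z$ be its entries in the table.
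\begin{enumerate}
\item There is a pair of this type over $k$ if and only if $k$ contains $K$.
\item In that case the $k$-isomorphism classes of such pairs form a principal homogeneous space under $\H^1(k,Z)$, where $\H^1(k,\mu_d)=k^\times/k^{\times d}$. There are four exceptions: for {\rm 62c, 78a, 79f} with $m=2$ and for {\rm 77a} with $m=3$ the group is $k^\times/\pm k^{\times2}$.
\end{enumerate}
\end{thm}

In positive characteristic the type of a pair is that of its unique lift (Proposition~\ref{prop:lift}). If we ask only for the polarized surface to be defined over $k$, almost all conditions disappear.

\begin{thm}\label{thm:Q}
Of the $42$ polarized surfaces, $40$ have a model over $\Q$. The other two, {\rm 74b} and {\rm 74e}, have field of moduli $\Q(\sqrt2)$, are defined over it, and are conjugate to each other.
\end{thm}

Kond\=o's bound $3840$ for finite groups on complex K3 surfaces \cite{Ko} has the following counterpart.

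\begin{cor}\label{cor:720}
If $X$ is a K3 surface over $\Q$ and $G\le\Aut_\Q(X)$ is finite, then $|G|\le720$. Equality holds only for $\fS_6$ acting on $\sum x_i=\sum x_i^2=\sum x_i^3=0$ in $\P^5_\Q$.
\end{cor}

\begin{table}[ht]
\caption{Smallest fields of definition. Here $1<m\mid n$.}\label{tbl}
\[\begin{array}{c|l|l|c|l|c}\hline
G_s&\text{case}&l^2&n&K&Z\\\hline
T_{48}&\text{54a}&2&6&\Q(\sqrt{-2},\mu_m)&\mu_2\times\mu_6\\
&\text{54b}&16&2&\Q(\sqrt3)&\mu_2\\
&\text{54c}&48&2&\Q&\mu_2\\\hline
N_{72}&\text{62a}&6&2&\Q&\mu_2\\
&\text{62b}&12&2&\Q&1\\
&\text{62c}&36&4&\Q(\mu_m)&\mu_2\\\hline
M_9&\text{63a}&2&6&\Q(\sqrt{-3})&\mu_2\\
&\text{63b, c}&12,36&2&\Q&1\\\hline
\fS_5&\text{70a--f}&6,10,20,4,20,60&2&\Q&\mu_2\\\hline
L_2(7)&\text{74a}&2&2&\Q(\sqrt{-7})&\mu_2\\
&\text{74b, e}&14&2&\Q(\sqrt2)&1\\
&\text{74c, f}&28&2&\Q&1\\
&\text{74d}&4&4&\Q(\sqrt{-7},\mu_m)&\mu_4\\\hline
H_{192}&\text{76a--c}&4,8,12&2&\Q&\mu_2\\\hline
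T_{192}&\text{77a}&4&6&\Q(\sqrt{-3},\mu_{2m})&\mu_2\\
&\text{77b}&8&2&\Q(\sqrt{-2})&\mu_2\\
&\text{77c}&24&2&\Q(\sqrt{-1},\sqrt2)&\mu_2\\\hline
\fA_{4,4}&\text{78a}&8&4&\Q(\sqrt{-3},\mu_m)&\mu_2\\
&\text{78b, c}&12,24&2&\Q&1\\\hline
\fA_6&\text{79a}&2&2&\Q(\sqrt{-3},\sqrt5)&\mu_2\\
&\text{79b, e}&12&2&\Q(\sqrt5)&1\\
&\text{79c}&30&2&\Q(\sqrt2)&1\\
&\text{79d}&6&2&\Q&1\\
&\text{79f}&20&4&\Q(\sqrt{-3},\mu_m)&\mu_2\\\hline
F_{384}&\text{80a, b}&4,8&4,2&\Q(\sqrt{-1})&1\\
&\text{80c}&16&2&\Q(\sqrt{-2})&1\\\hline
M_{20}&\text{81a, c}&4,40&2,4&\Q(\sqrt{-1})&1\\
&\text{81b}&8&2&\Q(\sqrt{-1},\sqrt5)&1\\\hline
\end{array}\]
\end{table}

The main work is to compute the outer action of the Galois group on $G$. For $17$ of the surfaces no equations are given in \cite{BH}. In the hardest of these cases we read the action off the singular points of $X/G_s$ and evaluate it by the theory of complex multiplication. The obstruction to descent is then removed by Hilbert's Theorem~90. For 80c we construct a projective model in Section~\ref{sec:16}, which settles one case of the first open problem of \cite{BH}.

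Over $\C$, Brandhorst and Hofmann \cite{BHo} have since classified all finite groups of automorphisms. In positive characteristic, tame symplectic groups are classified in \cite{DK,OS}, and Friesen \cite{Fr} determined the extensions of the maximal symplectic groups on the superspecial K3 surface. These results concern algebraically closed fields. Fields of definition of singular K3 surfaces, without a group action, are studied in \cite{Sch,Va}. Equations for 77b were found by Muller \cite{Mul}. The lattice theory of $X/G_s$ that we use is due to Xiao \cite{Xi}. The idea of descending a variety by means of a rational point of its quotient comes from D\`ebes--Emsalem \cite{DE} and Bresciani--Vistoli \cite{BV}.

\begin{rem}
We do not treat groups whose order is divisible by the characteristic, and the list is different there. For example, $\PGL_3(\F_4)$ acts on a K3 surface in characteristic $2$ \cite{DKo}, with symplectic part $L_3(4)$ by \cite[Theorem 1.2]{OS}. The stabilizer of a point of $\P^2(\F_4)$ has $G_s=M_{20}$ and $m=3$.
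\end{rem}

\section{Lattices and the complex classification}
For a lattice $L$ we write $L^\vee$ for the dual and $L_p=L\otimes\Z_p$. The spinor norm $\sn$ on a special orthogonal group is unchanged when the form is scaled. The Hilbert symbol is $(\ ,\ )_p$, and $\chi_d$ is the Galois character of $\Q(\sqrt d)$. We fix $\Qb\subset\C$ and put $i=\sqrt{-1}$, $\omega=e^{2\pi i/3}$. The group $\H^2(X)$ has coefficients in $\Z(1)$, and $T_X$ is the transcendental lattice.

\begin{thm}[\cite{Ha}, {\cite[Sections 4--6]{BH}}]\label{thm:BH}
Let $(X,G)$ be a complex pair and $H=\H^2(X)^{G_s}$.
\begin{enumerate}
\item The lattice $H$ is positive definite of rank $3$, and $\SO(H)$ is dihedral of order $4$, $8$ or $12$. We have $H\cap\NS_X=\Z l$ with $l$ ample, and $T_X$ is the orthogonal complement of $l$ in $H$.
\item The group $\Gamma=\Aut(X,l)$ has symplectic part $G_s$, and $\Gamma/G_s\cong\mu_n$ is the stabilizer of $l$ in $\SO(H)$. There are $14$ possibilities for $H$. For each of them the three surfaces $(X,l)$ correspond to the three conjugacy classes of maximal cyclic subgroups of $\SO(H)$.
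\item The action of $G_s$ on $\H^2(X)$ is determined up to conjugacy by $H$. Every isometry of $H$ extends to an isometry of $\H^2(X)$ normalizing $G_s$, uniquely up to $G_s$.
\end{enumerate}
\end{thm}

We use the tables of \cite[Section 6]{BH} for $H$, $T_X$ and $\Gamma$. They show that the $42$ cases are distinguished by $(G_s,l^2,T_X)$. Apart from 74b and 74e they are already distinguished by $(G_s,l^2,\det T_X)$. Every prime factor of $\det T_X$ divides $|G_s|$. For $m\mid n$ we put $G_m=\rho^{-1}(\mu_m)\le\Gamma$, so that $G_1=G_s$.

Since $X$ has Picard number $20$, it is defined over $\Qb$ together with its automorphisms. The classification is therefore the same over every algebraically closed field of characteristic $0$.

\section{Galois descent}\label{sec:descent}
Let $(X,l)$ be one of the $42$ surfaces over $\Qb$. Let $\cA$ be the profinite group of automorphisms of the $\Q$-scheme $X$ that preserve $l$. It is also the normalizer of each $G_m$. An element $a\in\cA$ lies over some $\sigma_a\in\Gal_\Q$, and we have an exact sequence
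\[1\to\Gamma\to\cA\to\Gal_{K_0}\to1,\]
where $K_0$ is the field of moduli of $(X,l)$. We regard the $\chi_d$ as characters of $\cA$. Note that $\rho(aga^{-1})=\sigma_a(\rho(g))$ for $g\in\Gamma$.

Let $\cC_m$ be the centralizer of $G_m$ in $\cA$, and let $K_m$ be the fixed field of its image in $\Gal_\Q$. Put $Z=\cC_1\cap\Gamma$. By Galois descent, the models of $(X,l)$ over a field $k$ of characteristic $0$ are the continuous lifts $\Gal_k\to\cA$ of the restriction $\Gal_k\to\Gal_\Q$, up to conjugation by $\Gamma$. The elements of $G_m$ are defined over $k$ exactly when the lift has values in $\cC_m$. So every field of definition of $(X,G_m)$ contains $K_m$.

Let $\theta\colon\cA\to\Out(G_s)$ be given by conjugation. By the definitions,
\begin{equation}\label{eq:K1}
\Gal_{K_1}=\ker\bigl(\Gal_{K_0}\to\theta(\cA)/\theta(\Gamma)\bigr),\qquad Z/Z(G_s)\cong\ker(\theta|_{\Gamma/G_s}).
\end{equation}
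In particular $K_1=K_0$ if $\theta(\Gamma)$ is its own normalizer in $\Out(G_s)$.

\begin{lem}\label{lem:90}
Let a closed subgroup $\cB\le\cA$ act continuously and semilinearly on a line $L$ over $\Qb$. Then the stabilizer of some nonzero $v\in L$ has the same image in $\Gal_\Q$ as $\cB$.
\end{lem}
\begin{proof}
The group $\cB\cap\Gamma$ acts on $L$ with image $\mu_d$ for some $d$, so it acts trivially on $L^{\otimes d}$. By Hilbert's Theorem~90, $\cB$ fixes a nonzero vector $v^{\otimes d}$. Then $\cB v=\mu_dv=(\cB\cap\Gamma)v$.
\end{proof}

The groups $T_{48}$ and $T_{192}$ have centre $\langle z\rangle$ of order $2$. The other nine have trivial centre.

\begin{lem}\label{lem:centre}
Suppose that $Z(G_s)=1$. Then $Z$ is central in $\Gamma$ and $\rho$ is injective on it. Moreover $K_m=K_1(\mu_m)$, and $(X,G_m)$ has a model over $K_m$.
\end{lem}
\begin{proof}
We have $[Z,\Gamma]\le Z\cap G_s=1$. For $a\in\cC_1$ and $g\in\Gamma$ the commutator $[a,g]$ lies in $Z$, so it is trivial if and only if $\sigma_a$ fixes $\rho(g)$. This gives $K_m$. Lemma~\ref{lem:90} for $\cC_m$ acting on $\H^0(X,\Omega^2_X)$ gives a subgroup that maps isomorphically onto $\Gal_{K_m}$.
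\end{proof}

\begin{rem}\label{rem:traces}
Suppose that a $\sigma$-semilinear map of a vector space $V$ centralizes a subgroup of $\PGL(V)$. Then it centralizes the commutator subgroup of the preimage in $\GL(V)$, so $\sigma$ fixes the character of that commutator subgroup.
\end{rem}

Theorem~\ref{thm:BH}(3) defines a homomorphism $O(H)\to\Out(G_s)$, which we also call $\theta$. It depends only on $H$, kills $-1$, and agrees with the previous $\theta$ on $\Gamma/G_s$.

\begin{lem}\label{lem:real}
The field $K_0$ is real. As $c\in\cA$ runs over the lifts of complex conjugation, $-c|_H$ runs over the elements of $\SO(H)$ that send $l$ to $-l$, and $\theta(c)=\theta(-c|_H)$. In particular $K_1$ is not real if $\theta$ is injective on $\SO(H)$.
\end{lem}
\begin{proof}
Complex conjugation preserves $(G_s,l^2,T_X)$, so it lifts to $\cA$. A lift $c$ is an antiholomorphic map of $X(\C)$. It acts on $\H^2(X)$ by an isometry that normalizes $G_s$, fixes $l$ and reverses the orientation of $T_X$. The lifts form a coset of $\Gamma$, and the claim follows from Theorem~\ref{thm:BH}(2).
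\end{proof}

The group $\cA$ acts on $H\otimes\widehat\Z$ through \'etale cohomology. The space $T_X\otimes\Q$ is a line over $E=\Q(\sqrt{-\det T_X})$. We need the main theorem of complex multiplication.

\begin{thm}[Rizov \cite{Ri}; see also \cite{Va}]\label{thm:CM}
Let $\sigma\in\Gal_E$ and let $s$ be a finite id\`ele of $E$ whose Artin symbol, suitably normalized, is $\sigma|_{E^{\rm ab}}$. There is a Hodge isometry $\phi\colon T_X\otimes\Q\to T_{X^\sigma}\otimes\Q$ such that $\sigma$ induces the map $\phi\circ(s/\bar s)$ on cohomology with finite ad\`ele coefficients.
\end{thm}

The Hodge isometries of $T_X\otimes\Q$ have the form $t/\bar t$ with $t\in E^\times$. Hence an element $a\in\cA$ over $\Gal_E$ acts on $T_X\otimes\widehat\Z$ as $s/\bar s$ for some id\`ele $s$ with Artin symbol $\sigma_a$. Writing $N$ for the norm of $E/\Q$, we get
\begin{equation}\label{eq:rec}
\sn(a|H_p)=Ns_p,\qquad \chi_d(a)=\prod_p(d,Ns_p)_p .
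\end{equation}
As $s_p/\bar s_p$ is a unit, $Ns_p$ has even valuation when $p$ is unramified in $E$. If moreover $p\nmid2d$, the factor at $p$ is $1$. Together with Lemma~\ref{lem:real} we also obtain, for all $a\in\cA$,
\begin{equation}\label{eq:det}
\det(a|H_p)=\chi_{-\det T_X}(a).
\end{equation}

\begin{lem}\label{lem:K0}
We have $K_0=\Q$, except that {\rm 74b} and {\rm 74e} are conjugate and have $K_0=\Q(\sqrt2)$.
\end{lem}
\begin{proof}
Conjugation preserves $G_s$, $l^2$ and $\det T_X=|\det\NS_X|$, so only these two cases can be moved. Their transcendental lattices correspond to the forms $x^2+14y^2$ and $2x^2+7y^2$. These are the two squares in the class group $\Z/4$ of $E=\Q(\sqrt{-14})$. By Theorem~\ref{thm:CM}, $\sigma\in\Gal_E$ multiplies the class of $T_X$ by the square of the class of $s$. So $K_0E$ is the genus field $\Q(\sqrt2,\sqrt{-7})$, and $K_0$ is its real quadratic subfield.
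\end{proof}

\section{Symplectic quotients}\label{sec:quot}
In this section $G_s$ is $T_{48}$, $T_{192}$, $\fA_{4,4}$ or $\fA_6$. The minimal resolution $Y$ of $X/G_s$ is a K3 surface. Let $R\subset\H^2(Y)$ be spanned by the exceptional curves, let $\overline R$ be its primitive closure, and put $H'=R^\perp$. The complement $U$ of these curves has $\H^2(U)=\H^2(Y)/R$. Its universal cover is $X$ minus finitely many points, so the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{eq:HS}
0\to\Hom(G_s,\C^\times)\to\H^2(Y)/R\to H\to\H^3(G_s,\Z(1)).
\end{equation}
Thus $\overline R/R=\Hom(G_s,\C^\times)$. The lattice $H'^\vee=\H^2(Y)/\overline R$ maps isomorphically onto the kernel $P\subset H$ of the last map, and the form is multiplied by $|G_s|$. Comparing determinants gives
\[[H:P]^2=\frac{|G_s|^3\,|G_s^{\rm ab}|^2}{|\det R|\det H}.\]
The root systems are listed in \cite{Xi}. They can be recomputed from the fact that a symplectic automorphism of order $2,\dots,8$ has $8,6,4,4,2,3,2$ fixed points.
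\[\begin{array}{c|c|c|c|c}
G_s&R&|G_s^{\rm ab}|&\det H&[H:P]\\\hline
T_{48}&E_6+A_7+A_2+4A_1&2&384&1\\
T_{192}&E_6+3A_3+A_2+2A_1&2&192&8\\
\fA_{4,4}&2D_5+A_3+2A_2+2A_1&2&288&12\\
\fA_6&2A_4+2A_3+2A_2+A_1&1&180&6
\end{array}\]

The discriminant group of $H'$ is
\[\Delta=P/|G_s|P^\vee,\qquad q(v)=v^2/|G_s|,\]
and it is anti-isometric to $\overline R^\vee/\overline R$. The group $R^\vee/R$ is the sum of the local class groups $\Hom(G_{s,y},\C^\times)$, with one point $y\in X$ over each singularity. The subgroup $\overline R/R$ embeds into it by restriction of characters. After profinite completion all these identifications are $\cA$-equivariant. In particular the $3$-part $\Delta_3$ is an orthogonal sum of lines: one with $3q\equiv-1\bmod3$ for each $A_2$, and one with $3q\equiv1\bmod 3$ for $E_6$.

Now let $G_s$ be $T_{48}$ or $T_{192}$. Then $H=\Z e\oplus A_2(8)$ with $e^2=2$, respectively $H=\Z e\oplus A_2(4)$ with $e^2=4$. Let $f$ be a shortest vector of the second summand. Choose $x\in X$ over the $E_6$ point. Its stabilizer in $G_s$ is the binary tetrahedral group $T_{24}$, and $z$ acts as $-1$ on the tangent space $V_x$. Since the $E_6$ point is unique, $\cA=G_s\cA_x$. So the action of $\cA_x$ on $T_{24}^{\rm ab}=\Z/3$ extends to a character $\alpha\colon\cA/G_s\to\{\pm1\}$.

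\begin{lem}\label{lem:alpha}
The line of $\Delta_3$ belonging to $E_6$ is spanned by $f$ for $T_{48}$ and by $e$ for $T_{192}$. If $\cA$ acts on it by the sign $\varepsilon_3$, then $\alpha=\varepsilon_3\chi_{-3}$.
\end{lem}
\begin{proof}
We have $P_3=H_3$, so $\Delta_3=H_3/3H_3^\vee$ has the orthogonal basis $e,f$. The values of $3q$ on it are $(-1,1)$, respectively $(1,-1)$, and the other two lines are isotropic. The line of $E_6$ is $\Hom(T_{24},\mu_3)$, on which $\cA_x$ acts by $\alpha\chi_{-3}$.
\end{proof}

The normalizer of $T_{24}$ in $\GL(V_x)$ is generated by the scalars and the binary octahedral group $O_{48}$. Hence for $g\in\Gamma_x$:
\begin{equation}\label{eq:local}
g\in\Qb^\times T_{24}\ \text{ if }\alpha(g)=1,\qquad g\in i\,(O_{48}\setminus T_{24})\ \text{ if }\alpha(g)=\rho(g)=-1 .
\end{equation}
The traces on the second set are $0$ and $\pm\sqrt{-2}$.

\section{Extensions over an arbitrary field}
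In this section we deduce Theorem~\ref{thm:main} from the following statement, which is proved case by case in Sections~\ref{sec:class} and~\ref{sec:16}.

\begin{prop}\label{prop:table}
For $1<m\mid n$ the field $K_m$ is the field $K$ of Table~\ref{tbl}, and $(X,G_m)$ has a model over it. The group $Z$ is central in $\Gamma$ and is the Galois module given in the table.
\end{prop}

We first pass to positive characteristic. The lifting argument is the one used for a single automorphism by Jang \cite{Ja}.

\begin{prop}\label{prop:lift}
Let $k$ be algebraically closed of characteristic $p$, let $W$ be its Witt ring, and let $\Omega$ be an algebraic closure of $W[1/p]$. Every pair over $k$ lifts uniquely to $W$. The generic fibre defines an equivalence between the groupoid of pairs over $k$ and that of pairs over $\Omega$ with $p\nmid|G|$.
\end{prop}
\begin{proof}
Let $(X,G)$ be a pair over $k$ with tangent sheaf $\mathcal T$. Since $\H^0(\mathcal T)=\H^2(\mathcal T)=0$ and $p\nmid|G|$, the equivariant deformation functor is pro-represented by a power series ring over $W$ with tangent space $\H^1(\mathcal T)^G$. An invariant ample class extends over this ring, because its obstructions lie in $\H^2(\mathcal O_X)^G=0$. So there is a projective lift $\mathcal X/W$. Its generic fibre is a pair with the same $G_s$, since reduction is injective on roots of unity of order prime to $p$.

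The module $\H^1(\mathcal X,\mathcal T)^G$ is free and commutes with base change. Over $\C$ the space $\H^1(\mathcal T)^{G_s}$ is $\C l\otimes\H^0(\Omega_X^2)^\vee$, which has no $G$-invariants. Hence the deformation ring is $W$. So pairs and their isomorphisms lift uniquely to $W$ and to its finite extensions. An isomorphism of generic fibres preserves $l$, and it extends by the theorem of Matsusaka and Mumford. Thus the functor is fully faithful.

Now let $(X,G)$ be a pair over $\Omega$ with $p\nmid|G|$. Then $p\ge5$. We work over a sufficiently large finite extension of $W$ and use three results.
\begin{itemize}\itemsep0pt
\item A K3 surface of Picard number $20$ has potentially good reduction if $p\ge5$ \cite[Corollary 0.5]{Ma1}.
\item A polarized K3 surface with good reduction has a canonical projective model $\mathcal P$, on which the polarization is ample and whose special fibre is a K3 surface with at most rational double points \cite{LM,CLL}. Being canonical, $\mathcal P$ carries an action of $G$.
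\item At a double point of the special fibre, a symplectic group of order prime to $p$ admits an equivariant simultaneous resolution \cite[Theorem 1.3]{Ma2}.
\end{itemize}
Applying the last result to one point of each orbit, we get a $G_s$-equivariant simultaneous resolution $\mathcal X\to\mathcal P$ with special fibre $X_0$.

Suppose that it contracts a curve. Let $v\in\NS_{X_0}$ be the sum of the $r$ curves in its $G_s$-orbit. Their dual graph is a vertex-transitive forest, so it consists of isolated vertices or of disjoint edges. Hence $v^2\in\{-2r,-r\}$ is prime to $p$. The class $v$ is $G_s$-invariant and orthogonal to $l$, so it is orthogonal to $\NS_X$. Then $\NS_X\oplus\Z v$ has rank $21$ and determinant prime to $p$. The Chern class map to $\H^1(X_0,\Omega^1)$ preserves intersection numbers modulo $p$, and this space has dimension $20$. This is a contradiction.

So $\mathcal P$ is smooth. As $p\nmid|G|$, the action on its special fibre is faithful, and this fibre is a pair whose lift is $(X,G)$.
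\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In characteristic $0$, part (1) follows from Section~\ref{sec:descent} and Proposition~\ref{prop:table}.

Let $k$ have characteristic $p$. By Proposition~\ref{prop:lift} the pairs over $\bar k$ correspond to the types with $p\nmid|G|$. Each comes from a pair $(X_0,G)$ over $\overline\F_p$ with automorphism group $\Gamma$. Schemes of isomorphisms of pairs are finite \'etale, because $\H^0(\mathcal T)=0$. So forms over $k$ are described as in Section~\ref{sec:descent}, with $\cA$ replaced by the normalizer of $G$ in $\Aut_{\F_p}(X_0)$.

Lift $\tau\in\Gal_{\F_p}$ to $W(\overline\F_p)$ and extend it to $\Omega\supset\Qb$. By Proposition~\ref{prop:lift}, $X_0^\tau$ is $G$-equivariantly isomorphic to $X_0$ if and only if this extension fixes $K_m$. This means that $\tau$ fixes the finite field $\F_q$ generated by the corresponding square roots, which are prime to $p$. Thus every field of definition contains $\F_q$. Conversely, $\Gal_{\F_q}\cong\widehat\Z$ lifts to the centralizer of $G$, so there is a model over $\F_q$. This proves (1).

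For (2), in any characteristic, fix a model over $k$. The other lifts of $\Gal_k$ that centralize $G$ differ from the given one by cocycles with values in $Z$. Galois acts trivially on $\Gamma/Z\subset\Aut(G_s)$, and conjugation by $g\in\Gamma$ multiplies a cocycle by $\partial g\colon\sigma\mapsto g\,\sigma(g)^{-1}$. Hence the isomorphism classes are principal homogeneous under the cokernel of the homomorphism
\[\partial\colon\Gamma/GZ\to\H^1(k,Z).\]
Note that $\rho(Z)=\mu_6$ in 54a and $\rho(Z)=1$ in 77a. By the table, $|\Gamma/GZ|$ and $|Z|$ are then coprime except in the four cases named in the theorem, where both equal $2$. There $K_n=K_m(i)$, so $\sigma$ acts trivially on $\Gamma$ if and only if it fixes $\sqrt{-1}$. Thus the image of $\partial$ is generated by the class of $-1$.
\end{proof}

The labels 74b and 74e depend on the choice of a square root of $2$. The statement of the theorem does not.

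\section{The classification}\label{sec:class}
We prove Proposition~\ref{prop:table}. When $Z(G_s)=1$ it suffices, by Lemma~\ref{lem:centre} and \eqref{eq:K1}, to find $K_1$ and $\theta(\Gamma)$. Then $Z=\mu_d$ with $d=n/|\theta(\Gamma)|$. We use the fact that a complex reflection group can be realized over its character field. Equations quoted without reference are from \cite[Section 6]{BH}.

\subsection{No.\ 54}
Here $G_s=\GL_2(\F_3)$. The group $\Out(G_s)=\{\pm1\}$ is generated by $\kappa\colon g\mapsto\det(g)g$, which exchanges the two classes of elements of order $8$. If $w$ has order $8$, these classes contain $\{w,w^3\}$ and $\{w^5,w^7\}$.

The $2$-part of $R^\vee/R$ is $\Z/8\oplus(\Z/2)^4$, and $\overline R/R$ is generated by $(4,1,1,1,1)$. So $2\Delta_2$ is the subgroup of order $4$ of $\Hom(G_{s,y},\mu_8)$, where $y$ lies over the $A_7$ point. The group $\cA_y$ acts on $\Hom(G_{s,y},\mu_8)$ through symmetries of the diagram $A_7$, that is, by a sign $\varepsilon_2$. If $\sigma_a$ raises $\mu_8$ to the power $r$, then $a\in\cA_y$ raises $G_{s,y}$ to the power $\varepsilon_2(a)r$. On the other hand, $2\Delta_2$ is generated by $2e$. Therefore
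\begin{equation}\label{eq:54}
\theta=\varepsilon_2\chi_{-2},\qquad \varepsilon_2(a)\equiv\langle ae,e\rangle/2\pmod4 .
\end{equation}

\emph{Case 54a.} Here $l=e$, so $\theta=\chi_{-2}$ and $K_1=\Q(\sqrt{-2})$. Realize $G_s$ as a reflection group in $\GL_2(K_1)$, with invariant sextic $\varphi$. Then $X$ is $x_4^2=\varphi(x_1,x_2)+x_3^6$, with $G_s$ acting on $x_4$ by the determinant. We have $\Gamma=G_s\times\mu_6$, where $\mu_6$ is generated by $x_4\mapsto-x_4$ and $x_3\mapsto\omega x_3$. This gives a model over $K_m=K_1(\mu_m)$, and $Z=\langle z\rangle\times\mu_6$.

\emph{Cases 54b and 54c.} The involution of $\Gamma/G_s$ sends $e$ to $-e$. So $\theta(\Gamma)=\Out(G_s)$, $K_1=\Q$ and $Z=\langle z\rangle$. Choose $h\in\Gamma$ inducing $\kappa$. There are two points $x,x'$ over the $E_6$ point. An element of $\cA$ that centralizes $T_{24}$ exchanges them if and only if it has $\alpha=-1$.

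In 54b we may take $l=f$, so $\alpha=\chi_{-3}$ by Lemma~\ref{lem:alpha}. Thus $h$ fixes $x$ and acts on $V_x$ by a scalar $\pm i$. In particular $h^2=z$. Put $h'=h$ and $d=-1$.

In 54c we may take $T_X=\Z e\oplus\Z f$, so $\alpha(h)=-1$. Let $t,w\in G_s\setminus T_{24}$ have orders $2$ and $8$. By \eqref{eq:local}, $ht$ is an involution, which gives $h^2=z$, and $hw$ has trace $\pm\sqrt{-2}$ on $V_x$. Put $h'=hw$ and $d=-2$.

In both cases the trace of $h'$ at $x$ is a nonzero rational multiple of $\sqrt d$. Its trace at $x'$ is the negative of this, because $wh'w^{-1}=zh'$. For $a\in\cC_1$ we have $ah'a^{-1}\in\{h',zh'\}$, and the trace of this element at $a(x)$ is $\sigma_a(\tr h'|V_x)$. Therefore
\begin{equation}\label{eq:crit}
a\in\cC_2\iff\alpha(a)=\chi_d(a).
\end{equation}
For 54b this reads $\chi_{-3}(a)=\chi_{-1}(a)$, so $K_2=\Q(\sqrt3)$.

For 54c we claim that $\varepsilon_2\varepsilon_3=\chi_{-3}$ on $\cA$. This holds for lifts of complex conjugation, which negate exactly one of $e,f$. Let $a$ lie over $\Gal_E$, where $E=\Q(\sqrt{-2})$, and let it act as $s/\bar s$. Write $s_2=(\sqrt{-2})^r(u+v\sqrt{-2})$ with $u$ odd. Then
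\[\varepsilon_2(a)\equiv(-1)^r\,\frac{u^2-2v^2}{u^2+2v^2}\equiv(-1)^r=(-3,Ns_2)_2\pmod 4.\]
The prime $3$ splits, and $s_3=(s',s'')$ with $s'/s''$ a unit. So $\varepsilon_3(a)\equiv s'/s''\bmod3$, that is, $\varepsilon_3(a)=(-3,Ns_3)_3$. The claim follows from \eqref{eq:rec}. On $\cC_1$ we now get $\alpha=\varepsilon_2=\chi_{-2}$ from Lemma~\ref{lem:alpha} and \eqref{eq:54}. By \eqref{eq:crit}, $K_2=\Q$.

It remains to descend. In both cases $\Gamma$ acts on the rational Hamilton quaternions $\mathbb H$ as follows: $T_{24}$ acts by left multiplication, $h$ by $v\mapsto v\qk$, and a suitable involution $t\in G_s\setminus T_{24}$ by $v\mapsto\frac12(\qi+\qj)v(\qi+\qj)$. This representation is absolutely irreducible and restricts to $V_x^{\oplus2}$ on $T_{24}$. By Frobenius reciprocity, the representation of $\Gamma$ induced from the $T_{24}$-module $V_x$ is $\mathbb H_{\Qb}^{\oplus2}$. Hence $V_x\oplus V_{x'}\cong\mathbb H_{\Qb}$. The group $\cC_2$ acts on the line $\Hom_\Gamma(\mathbb H_{\Qb},V_x\oplus V_{x'})$, with $z$ acting as $-1$. Lemma~\ref{lem:90} gives a model over $K_2$.

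\subsection{No.\ 62}
Here $G_s=\fS_3\wr\fS_2$ and $|\Out(G_s)|=2$. The surface 62a is
\[x_1^3+x_2^3+x_3^3+x_4^3=x_1x_2+x_3x_4+x_5^2=0,\]
with $\Gamma=G_s\times\mu_2$. Substitute $(x_1,x_2)=(u+\omega v,u+\omega^2v)$, and likewise for $(x_3,x_4)$. Then the surface and $\Gamma$ are defined over $\Q$.

In 62b the extension $\Gamma$ does not split \cite[Section 6]{BH}, so $\theta(\Gamma)=\Out(G_s)$. A rotation of order $4$ in $\SO(H)$ is the product of an involution of type 62a and one of type 62b. Hence $\theta(\Gamma)=\Out(G_s)$ in 62c too. Thus $K_1=\Q$ in all three cases.

\subsection{No.\ 63}
Here $G_s=\F_3^2\rtimes Q_8$ and $\Out(G_s)=\GL_2(\F_3)/Q_8\cong\fS_3$. The surface 63a is the double plane branched along the invariant sextic of the Hessian reflection group. So it is defined over $\Q(\omega)$ together with $\Gamma$. The group $\Gamma$ induces $\F_3^2\rtimes\SL_2(\F_3)$ on the plane, so $|\theta(\Gamma)|=3$. An element of $\cC_1$ acts trivially on $\theta(\Gamma)\cong\mu_3$. Thus $K_1=\Q(\omega)$.

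The involutions of 63b and 63c invert the rotations in $\SO(H)$. So they map to transpositions, which generate self-normalizing subgroups of $\fS_3$. Hence $K_1=\Q$.

\subsection{No.\ 70}
Since $\Out(\fS_5)=1$, we have $K_1=\Q$ and $Z=\mu_2$ in all six cases.

\subsection{No.\ 74}
In 74b, c, e, f the group $\Gamma$ is $\PGL_2(\F_7)=\Aut(G_s)$. So $K_1=K_0$, which is given by Lemma~\ref{lem:K0}. The surfaces 74a and 74d are cyclic covers of the plane, branched along the invariant sextic and quartic of Klein's representation, and $\Gamma=G_s\times\mu_n$. This representation is defined over its character field $\Q(\sqrt{-7})$. By Remark~\ref{rem:traces}, $K_1=\Q(\sqrt{-7})$.

\subsection{No.\ 76}
We have $\Gamma=G_s\times\mu_2$ in all three cases. The equations of 76a and 76b have rational coefficients, and $\Gamma$ acts by permutations and sign changes of the coordinates.

The equation of 76c in $(\P^1)^3$ can be written as $\prod(u_j^2+1)+i\prod(u_j^2-1)=0$. Put $(x_j:y_j:z_j)=(i(u_j^2+1):u_j^2-1:2u_j)$. The surface becomes
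\[x_j^2+y_j^2+z_j^2=0\quad(j=1,2,3),\qquad x_1x_2x_3+y_1y_2y_3=0.\]
Sign changes, permutations of the indices and the exchange $x\leftrightarrow y$ give all $32\cdot6\cdot2=384$ elements of $\Gamma$. So $K_1=\Q$ in all three cases.

\subsection{No.\ 77}
The group $G_s=(Q_8*Q_8)\rtimes\fS_3$ is the Weyl group of type $D_4$. We have $\Out(G_s)=\fS_3\times\langle\kappa\rangle$, where $\fS_3$ consists of the diagram automorphisms and $\kappa(g)=\det(g)g$ \cite{FH}.

The surface 77a is Schur's quartic $x_1(x_1^3+x_2^3)+x_3(x_3^3+x_4^3)=0$. The two factors $Q_8$ act on the two pairs of variables. The automorphism $\operatorname{diag}(1,1,i,i)$ induces $\kappa$. The automorphism $\operatorname{diag}(1,\omega,1,1)$ has order $3$ on one factor and centralizes the other, so it is not inner. Thus $\theta$ is injective on the rotation subgroup of $\SO(H)$, and $\theta\colon\SO(H)\to\Out(G_s)$ is an isomorphism. In particular $Z=\langle z\rangle$ in all three cases.

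The subgroup $T_{24}$ is its own normalizer in $G_s$, so $\cC_1$ fixes $x$. Let $a\in\cC_1$ and $g\in G_{m,x}$. Then $aga^{-1}\in\{g,zg\}$, the choice depends only on the coset $gT_{24}$, and the trace of $aga^{-1}$ on $V_x$ is $\sigma_a(\tr g)$. Each coset contains an element of nonzero trace, since $T_{24}$ spans $\operatorname{End}V_x$. As $G_m=G_sG_{m,x}$, we obtain
\[K_m=K_1(\tr g\mid g\in G_{m,x}).\]
In 77a the group $\Gamma$ fixes $e$. In 77b and 77c its involution negates $e$. By Lemma~\ref{lem:alpha} and \eqref{eq:local},
\[K_m=K_1(\mu_{2m})\ \text{ in 77a},\qquad K_2=K_1(\sqrt{-2})\ \text{ in 77b and 77c}.\]
Each of these fields splits $\mathbb H$, so the representation $V_x$ of $Q_8\le T_{24}$ has a form $V_0$ over $K_m$. Lemma~\ref{lem:90} for $\cC_m$ acting on $\Hom_{Q_8}(V_0\otimes\Qb,V_x)$ gives a model over $K_m$.

It remains to find $K_1$. In 77a the subgroup $\theta(\Gamma)\cong\mu_6$ is its own centralizer, so $K_1=\Q(\omega)$.

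In 77b and 77c let $g$ be the involution of $\Gamma/G_s$. Then $\theta(\cA)$ lies in the centralizer $\langle\theta(g),\kappa\rangle$ of $\theta(g)$. So $K_1$ is cut out by $\psi\circ\theta$, where $\psi$ is the character of $\Out(G_s)$ with $\psi(\theta(g))=1$ and $\psi(\kappa)=-1$.

The stabilizers over the three $A_3$ points are generated by Coxeter elements of the three classes of parabolic subgroups of type $A_3$. Those over the two $A_1$ points are generated by a reflection and by its negative. Hence $\Out(G_s)$ permutes these two sets of points, and the signs of the two permutations generate its character group. So $\psi\circ\theta$ comes from a character of the symmetry group of the diagram $3A_3+2A_1$. This group has order $96$.

The group $\Delta_2$ is $v^\perp/v$, where $v=(2,2,2;1,1)\in(\Z/4)^3\oplus(\Z/2)^2$. Let $g_1=(1,0,0;1,0)$, $g_2=(0,1,0;1,0)$ and $g_3=(0,0,1;1,0)$. No nontrivial symmetry of the diagram fixes all three classes. We have $q(g_j)=5/4$, and distinct $g_j$ pair to $1/2$. So the elements $g_j+2g_{j+1}$ form an orthogonal basis of $\Delta_2$ with $q=1/4$. There are $12\cdot4\cdot2=96$ such bases. Hence the symmetry group of the diagram is all of $O(\Delta_2)$, and $H'_2\cong\operatorname{diag}(4,4,4)$.

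We may thus view $\psi$ as a character of $O(H'_2)$. It kills $-1$, which permutes no singular points. The group $\SO(H'_2)$ is $\mathbb H_{\Q_2}^\times/\Q_2^\times$, and the commutator subgroup of $\mathbb H_{\Q_2}^\times$ is the kernel of the reduced norm. So $\psi=(d,\sn)_2$ on $\SO(H_2')$ for some $d$. We determine $d$ from three elements.
\begin{itemize}\itemsep0pt
\item The rotation $\frac15\left(\begin{smallmatrix}-3&-4\\4&-3\end{smallmatrix}\right)\oplus1$ is trivial modulo $4$ and has spinor norm $5$. So $d\in\{\pm1,\pm3\}$.
\item By Lemma~\ref{lem:real} there is a lift $c$ of complex conjugation such that $-c$ generates the centre of $\SO(H)$. Then $\theta(c)=\kappa$ and $\sn(-c)=3$. So $(d,3)_2=-1$ and $d\in\{-1,3\}$.
\item The spinor norm of $g$ is $\det T_X$, which is $6$ in 77b and $2$ in 77c modulo squares. So $d=3$ in 77b and $d=-1$ in 77c.
\end{itemize}
We have $E=\Q(\sqrt{-6})$ in 77b and $E=\Q(\sqrt{-2})$ in 77c. In both cases the factors of \eqref{eq:rec} at odd primes are trivial. For $p=3$ in 77b this holds because $\Q_3(\sqrt{-6})=\Q_3(\sqrt3)$. Hence $\psi\circ\theta=\chi_d$ on $\Gal_E$, while $\psi(\theta(c))=-1$. We conclude that $K_1=\Q(\sqrt{-2})$ in 77b and $K_1=\Q(i)$ in 77c.

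\subsection{Nos.\ 78 and 79}\label{sec:78}
The surface 79a is the double plane branched along the invariant sextic of the Valentiner group, and $\Gamma=G_s\times\mu_2$. As for 74a, the field $K_1$ is the character field $\Q(\sqrt{-3},\sqrt5)$. We treat the other eight cases together.

We have $\Aut(\fA_{4,4})=\fS_4\wr\fS_2$, so $\Out(G_s)\cong(\Z/2)^2$ for both groups. Let $S\cong\F_3^2$ be a Sylow subgroup. Its normalizer in $G_s$ acts on it with determinant $1$, so the determinant on $S$ defines a character $\delta$ of $\Out(G_s)$. The stabilizers over the two $A_2$ points form two conjugacy classes of subgroups of order $3$. For $\fA_{4,4}$ these are the two diagonal classes. Let $\nu$ be the sign of the action of $\Out(G_s)$ on the two classes.

Let $\tau\in\Aut(G_s)$ be a transposition of $\fS_6$, respectively the exchange of the two factors $\fS_4$. Then $\delta(\tau)=-1$ and $\nu(\tau)=1$. As $\nu$ is nontrivial, $\delta$ and $\nu$ form a basis of the characters of $\Out(G_s)$. We regard them as characters of $\cA$.

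The plane $\Delta_3$ is the sum of the two lines attached to the $A_2$ points, and $\nu$ records whether these lines are exchanged. This plane is anisotropic, hence so is $H\otimes\Q_3$. The sets $L_j=\{v\in H\otimes\Q_3\mid v^2\in3^j\Z_3\}$ are therefore lattices. Since $9$ exactly divides $|G_s|$, we get $P_3=L_1$ and $\Delta_3=L_1/L_2$. As $[H_3:P_3]=3$, also $H_3=L_0$.

Let $\cA$ act on $L_0/L_1\cong\Z/3$ by the sign $\eta$. By \eqref{eq:HS} this group embeds equivariantly into $\H^3(G_s,\Z_3(1))\subset\Hom(\bigwedge^2S,\mu_3)$. Using also \eqref{eq:det} and $L_2=3L_0$, we get
\begin{equation}\label{eq:78}
\delta=\eta\chi_{-3},\qquad\det(\,\cdot\,|\Delta_3)=\eta\chi_{-\det T_X}.
\end{equation}

\emph{Cases 78a and 79f.} Here $3\nmid l^2$, so $\eta=1$ and $\delta=\chi_{-3}$. A generator of $\Gamma/G_s$ acts on $\Delta_3$ with square $-1$, so it exchanges the two lines. Thus $\theta(\Gamma)=\ker\delta$ and $K_1=\Q(\sqrt{-3})$.

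In the remaining cases $3$ exactly divides $l^2$. So $l$ gives a nonzero $\cA$-invariant vector of $\Delta_3$, and the involution of $\Gamma/G_s$ has $\delta=\eta=-1$. The vector $l$ lies on one of the two lines if and only if $3l^2/|G_s|\equiv-1\bmod3$.

\emph{Cases 78b and 79d.} The vector $l$ lies on one of the lines, so $\nu=1$ on $\cA$. Hence $\theta(\cA)=\theta(\Gamma)$ has order $2$, and $K_1=\Q$.

\emph{Cases 78c and 79b, c, e.} The vector $l$ lies on neither line. The only nontrivial isometry of $\Delta_3$ fixing it is a reflection that exchanges the lines. So $\nu=\det(\,\cdot\,|\Delta_3)$, and \eqref{eq:78} gives $\delta\nu=\chi_{3\det T_X}$. Hence $\theta(\Gamma)=\ker(\delta\nu)$ and $K_1=\Q(\sqrt{3\det T_X})$. The determinants are $48,15,24,60$, which gives $\Q$, $\Q(\sqrt5)$, $\Q(\sqrt2)$, $\Q(\sqrt5)$.

\subsection{No.\ 80}
The surface 80a is the Fermat quartic. Its group $\Gamma=(\mu_4^4/\mu_4)\rtimes\fS_4$ is defined over $\Q(i)$ and has trivial centre. So $\theta$ is injective on the rotations, hence on $\SO(H)$. Thus in all three cases $Z=1$ and $K_1$ is not real, by Lemma~\ref{lem:real}. It suffices to give models over the fields of the table. For 80a this is done, and for 80c it is done in Section~\ref{sec:16}.

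Let $\ell_1,\dots,\ell_6$ be linear forms in three variables, any three of which are independent. Imposing their linear relations on $x_1^2,\dots,x_6^2$ defines a smooth K3 surface of degree $8$ in $\P^5$. It is a $(\Z/2)^5$-cover of the plane, and a single sign change is not symplectic. A linear map that permutes the $\ell_j$ up to sign lifts to a monomial automorphism with entries in $\mu_4$.

Take the forms $x\pm iy$, $y\pm iz$, $z\pm ix$. They are permuted up to sign by the sign changes, by the cyclic permutation, and by $(x,y,z)\mapsto(iy,ix,iz)$. These maps generate the octahedral group $\fS_4\subset\SO_3\subset\PGL_3$. We obtain a group of order $768$ defined over $\Q(i)$. The square of the $2$-form is the pull-back of the plane bicanonical form with denominator $\prod\ell_j$, which is $\fS_4$-invariant. So $m=2$ and $|G_s|=384$. Hence $G_s=F_{384}$, and the surface is 80b.

\subsection{No.\ 81}
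The surface 81a is the invariant quartic of the reflection group $G_{29}\subset\GL_4(\Q(i))$, whose projective image is $\Gamma$ \cite{BS}. The model of 81c in \cite[Section 7]{BH} is also defined over $\Q(i)$ together with $\Gamma$.

We show that $K_1$ is not real for 81a. Otherwise an antilinear map $c$ of $\C^4$ centralizes $G_s=\F_2^4\rtimes\fA_5$ in $\PGL_4(\C)$. Each $g\in\F_2^4$ then has a lift $\tilde g$ that commutes with $c$ and satisfies $\tilde g^2=\pm1$, and this lift is unique up to sign. The map $g\mapsto\tilde g^2$ is an $\fA_5$-invariant quadratic form on $\F_2^4$. It has a nontrivial zero, and $\fA_5$ is transitive on the nonzero vectors, so the form vanishes. Then the lifts commute and $\F_2^4$ lies in a torus of $\PGL_4$, which is impossible.

The central involution of $\SO(H)$ negates the polarization of 81a. By Lemma~\ref{lem:real} it is not in the kernel of $\theta$. As $\SO(H)$ is dihedral of order $8$, $\theta$ is injective on it. Thus in all three cases $Z=1$ and $K_1$ is not real. This settles 81a and 81c.

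For 81b, apply the construction of No.\ 80 to the six axes of the icosahedron (compare \cite{BS}). The corresponding forms are permuted up to sign by $\fA_5\subset\SO_3(\Q(\sqrt5))$. We get an octic with a group of order $1920$ and $m=2$, defined over $\Q(i,\sqrt5)$. This is 81b. Remark~\ref{rem:traces}, applied to the action of $\fA_5$ on the plane, gives $\sqrt5\in K_1$. Hence $K_1=\Q(i,\sqrt5)$.

\section{The surface 80c}\label{sec:16}
We find 80c as a linear section of the Lagrangian Grassmannian, which is Mukai's model for K3 surfaces of degree $16$ \cite{Mu2}. Over $\Q(\sqrt{-2})$ put
\[\qi=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\qj=\begin{pmatrix}1&\sqrt{-2}\\\sqrt{-2}&-1\end{pmatrix},\qquad r=\frac{\qi+\qj}{\sqrt{-2}}.\]
Then $\qi,\qj$ generate $Q_8\subset\SL_2$, and conjugation by the involution $r$ exchanges them. Let $V=V_1\oplus V_2\oplus V_3$ be the sum of three copies of the standard symplectic plane. The variety $\mathrm{LG}\subset\P^{13}$ of Lagrangian subspaces of $V$ is a smooth sixfold of degree $16$ with canonical bundle $\mathcal O(-4)$.

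For $L\in\mathrm{LG}$ let $t(L)$ be the component of its Pl\"ucker vector in $V_1\otimes V_2\otimes V_3$. On this space consider $D=\qi^{\otimes3}+\qj^{\otimes3}$. It is skew for the natural symplectic form, and $D^2=-2$. So $W=\ker(D-\sqrt{-2})$ is Lagrangian, of dimension $4$.

\begin{prop}
The linear section $X=\{L\in\mathrm{LG}\mid t(L)\in W\}$ is the surface {\rm 80c}, and $\Gamma$ acts on it over $\Q(\sqrt{-2})$.
\end{prop}
\begin{proof}
First, $W$ contains no nonzero decomposable tensor $t$ over $\Qb$. Indeed, the relation $\qi^{\otimes3}t+\qj^{\otimes3}t=\sqrt{-2}\,t$ would give three points of the Segre variety which are all equal, or are distinct and collinear. The Segre variety is cut out by quadrics, so the three tensors would agree in two factors. Then $\qi$ and $\qj$ would have a common eigenvector, which is impossible as they anticommute.

Next let $L\in X$ and $t=t(L)$. By $\SL_2^3$-equivariance, the section is transversal at $L$ if $\mathfrak{gl}_2^3\,t+W$ is the whole tensor space. This is equivalent to $(\mathfrak{gl}_2^3\,t)^\perp\cap W=0$.

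Suppose that $L$ meets some $V_j$, say in $u_1\in V_1$. Then $L$ is the sum of $\langle u_1\rangle$ and a Lagrangian of $V_2\oplus V_3$, and $t=u_1\otimes b$ with $b\neq0$. By the first step $b$ has rank $2$, so $b\notin b^\perp$. We have $(\mathfrak{gl}_2^3\,t)^\perp=u_1\otimes b^\perp$. If this space met $W$, then $W$ would contain a two-dimensional subspace of $u_1\otimes V_2\otimes V_3$, and hence a decomposable tensor.

Otherwise $L$ surjects onto each $V_j$. Then it has a basis $u_1-u_2$, $u_2-u_3$, $w_1+w_2+w_3$, where $u_j,w_j$ is a basis of $V_j$. So
\[t=w_1\otimes u_2\otimes u_3+u_1\otimes w_2\otimes u_3+u_1\otimes u_2\otimes w_3 .\]
The space $\mathfrak{gl}_2^3\,t$ is spanned by all basis tensors except $w_1\otimes w_2\otimes w_3$. Its orthogonal complement is spanned by $u_1\otimes u_2\otimes u_3$, which is not in $W$. Hence $X$ is a smooth K3 surface of degree $16$.

Let $G\subset\PGL(V)$ be generated by the triples $(q_1,q_2,q_3)\in Q_8^3$ with $q_1q_2q_3=\pm1$, by the permutations of the $V_j$, and by $(r,r,r)$. It has order $64\cdot6\cdot2=768$. The generators are symplectic similitudes commuting with $D$, so $G$ preserves $X$. It acts faithfully, because $X$ spans $\P(W\oplus V')$, where $V'$ is a twist of $V$ by a character.

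The only roots of unity in $\Q(\sqrt{-2})$ are $\pm1$, so $384$ divides $|G_s|$. By Mukai's theorem $G_s=F_{384}$ and $m=2$. The cases 80a and 80b require $\sqrt{-1}$, so we are in case 80c.
\end{proof}

This completes the proof of Proposition~\ref{prop:table}.

\section{Models over the rational numbers}
\begin{proof}[Proof of Theorem \ref{thm:Q}]
By Lemma~\ref{lem:K0} we have to split $\cA\to\Gal_{K_0}$. Proposition~\ref{prop:table} does so whenever $K_m=K_0$ for some $m>1$. The equations of 63a, 74a, 74d and 79a have rational coefficients. For the remaining cases, note that Lemma~\ref{lem:90} applied to $\H^0(X,\Omega_X^2)$ gives a subgroup $\cB\le\cA$ which is an extension of $\Gal_\Q$ by $G_s$.

\emph{Nos.\ 54 and 77.} The group $\cB_x/T_{24}=\Gal_\Q$ acts semilinearly on the graded ring of $T_{24}$-invariants of $V_x$. Choose rational generators $u,v,w$ of degrees $6,8,12$. Their relation is $aw^2+bv^3\equiv0\bmod u$ with $a,b\in\Q^\times$. So $(0,-ab,ab^2)$ is a rational point of $V_x/T_{24}$ other than the origin. Its preimage is a free $T_{24}$-orbit stable under $\cB_x$. The stabilizer of a vector of this orbit maps isomorphically onto $\Gal_\Q$.

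\emph{Nos.\ 80 and 81.} The normalizer in $G_s$ of a Sylow $3$-subgroup is $\fS_3$. By the Frattini argument, its normalizer in $\cB$ is an extension of $\Gal_\Q$ by $\fS_3$. This extension splits, since $\fS_3$ has trivial centre and no outer automorphisms.

\emph{Cases 78a and 79f.} Take $\tau$ as in Section~\ref{sec:78}. It generates a complement of $\theta(\Gamma)$ in $\Out(G_s)$. So the elements of $\cA$ that induce $1$ or $\tau$ on $G_s$ form an extension of $\Gal_\Q$ by $Z$. It splits by Lemma~\ref{lem:90}, because $\rho$ is injective on $Z$.

\emph{Cases 79b, c, e.} Here $\cA$ is the fibre product of $\delta\nu\colon\Aut(\fA_6)\to\{\pm1\}$ with $\chi_5$ or $\chi_2$. A $4$-cycle of $\fS_6$ has $\delta\nu=-1$. Both $\Q(\sqrt5)$ and $\Q(\sqrt2)$ lie in cyclic quartic fields. So the quadratic character lifts to the group generated by the $4$-cycle, and this gives a section.
\end{proof}

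\begin{proof}[Proof of Corollary \ref{cor:720}]
We have $m\le2$. If $|G|\ge720$, then $|G_s|\ge360$, so $G_s$ is $\fA_6$, $F_{384}$ or $M_{20}$ by Mukai's theorem. Complex conjugation $c$ centralizes $G_s$. As in the proof of Lemma~\ref{lem:real}, and also when $G=G_s$, the isometry $-c|_H$ is then a nontrivial element of $\SO(H)$ killed by $\theta$. For $F_{384}$ and $M_{20}$ we have seen that there is no such element. So $G_s=\fA_6$ and $m=2$. By Theorem~\ref{thm:main} the type is 79d, and it has exactly one form over $\Q$.
\end{proof}

\end{document}
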